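\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Temperature dependent exponents]{The Stokes and thermistor problem with a temperature dependent exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady heat conducting fluids and Zhikov's thermistor problem in three dimensions. The growth exponent depends on the temperature, and the heat source is the dissipated energy. For data of arbitrary size we prove that weak solutions exist whose temperature, and hence exponent, is locally H\"older continuous. The proof rests on a Dini estimate for supersolutions and on a div--curl lemma for the Stokes system which needs no bounds on a set of small one-dimensional content.
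\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in the spaces $L^{p(\cdot)}$ and $W^{1,p(\cdot)}$ comes from two sources. One is the theory of fluids with a variable power-law index, see R\r u\v zi\v cka \cite{Ruz}. The other is Zhikov's thermistor problem \cite{Z97}, \cite{Z08},
\begin{equation}\label{eq:zh}
-\dive\big(|\nabla u|^{p(\theta)-2}\nabla u\big)=f,\qquad -\Delta\theta=|\nabla u|^{p(\theta)} .
\end{equation}
For log-H\"older continuous exponents a rich theory is available. We refer to Diening, Harjulehto, H\"ast\"o, R\r u\v zi\v cka \cite{DHHR} for the function spaces and to Acerbi, Mingione \cite{AM} for the nonlinear regularity theory. Diening, Lengeler, R\r u\v zi\v cka \cite{DLR}, who name both models as a motivation, solved the Stokes and Poisson problem in this setting.

In \eqref{eq:zh}, however, and in a fluid that is heated by its own friction, the exponent is one of the unknowns. The heat source is a priori only integrable. So the temperature is not known to be bounded, let alone log-H\"older continuous, and the theory just mentioned cannot be applied. Zhikov solved \eqref{eq:zh} under a smallness condition in \cite{Z97}. For large data in three dimensions he constructed solutions in a relaxed sense, in which the heat source is replaced by a distribution in divergence form that may contain a singular measure \cite{Z08}, \cite{Z11}. Fluids with an unknown exponent were treated by Antontsev, Rodrigues \cite{AR}, Bul\'\i\v cek, Pust\v ejovsk\'a \cite{BP}, Ko \cite{Ko}, and Abbatiello, Bul\'\i\v cek, Kaplick\'y \cite{ABK}. In these papers the scalar equation does not contain the dissipation, so that H\"older continuity comes from the linear theory. Regularity in the presence of dissipative heating was studied for plane flows with a constant exponent by Consiglieri, Shilkin \cite{CS}.

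In this paper we show that in three dimensions the exponent is in fact H\"older continuous in the interior, for data of any size. As a consequence both problems have weak solutions with the true heat source. For the thermistor problem the range of the exponent may be any compact subset of $(1,\infty)$. For fluids we need $1/p^--1/p^+<1/2$, which always holds if $p^-\ge2$ or $p^+\le2$, and we need $p^->9/5$ if the convective terms are present. The exponent is a Lipschitz function of the temperature whose slope decays integrably at infinity. To our knowledge the regularity result is new even for Newtonian fluids. There it says that every weak solution of the steady Navier--Stokes--Fourier system is smooth in the interior. Continuity up to the boundary fails in general, see Remark~\ref{rem:bdry}.

The proof has two parts. Since the temperature is a supersolution, the mean oscillations of the exponent on the balls $B_{2^{-k}}(x)$ are summable in $k$, at every point $x$. Hence they are much smaller than $1/k$ for some $k$. This is precisely the log-H\"older condition, although only at one scale and only in the mean. The second part shows that this is enough to make the energy decay. The difficulty is an exceptional set on which the fluid may be almost rigid or almost inviscid. In three dimensions this set has small one-dimensional content. We control the pressure by testing with rotations of concentric spheres, which are solenoidal and can be made locally rigid on the exceptional set.

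Several ingredients are borrowed. Good scales are selected by the weak Harnack inequality in the theory of harmonic maps, see Giaquinta, Hildebrandt \cite{GH}. Slicing by spheres in div--curl lemmas appears in Briane, Casado-D\'\i az \cite{BC}. Lemma~\ref{lem:rigid} follows an idea of Chambolle, Conti, Francfort \cite{CCF}, Lemma~\ref{lem:exp} uses the splitting of Hedberg \cite{Hed}, and Lemma~\ref{lem:minty} is a form of Minty's argument close to those in \cite{Z11}.

Section~2 collects what we need on variable exponents, monotone operators and potentials. In Section~3 we state and prove the results for fluids. Section~4 treats the thermistor problem.

\section{Variable exponent spaces and potentials}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain. Balls $B_r$ are centered at the origin unless a center is given, and $tB$ is the ball concentric with $B$ with $t$ times its radius. We write $Dv$ for the symmetric gradient, $M$ for the maximal operator, and
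$$I\nu(x):=\int\frac{\nu(y)}{|x-y|}\,dy .$$
Functions are extended by zero when necessary. We fix a radial function $0\le\zeta\in C_0^\infty(B_1)$ with integral one and set $\zeta_\ell:=\ell^{-3}\zeta(\cdot/\ell)$. A \emph{rigid motion} is an affine map $R$ with $DR=0$.

An \emph{exponent} is a measurable function $p$ with values in a fixed interval $[p^-,p^+]\subset(1,\infty)$. The space $L^{p(\cdot)}$ consists of all $f$ with $\int|f|^{p(x)}dx<\infty$ and carries the Luxemburg norm. We set
$$V^{p(\cdot)}:=\{v\in W^{1,1}_0(\Omega)^3:\ \dive v=0,\ Dv\in L^{p(\cdot)}\},$$
with the norm $\|Dv\|_{p(\cdot)}$. The following facts are known.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item If $p$ is H\"older continuous on $\overline\Omega$, then $\zeta_\ell*f\to f$ in $L^{p(\cdot)}(\Omega)$ as $\ell\to0$, for all $f\in L^{p(\cdot)}(\Omega)$.
\item For such $p$, the solenoidal fields in $C_0^\infty(\Omega)^3$ are dense in $V^{p(\cdot)}$, and $C_0^\infty(\Omega)$ is dense in $W^{1,1}_0(\Omega)\cap W^{1,p(\cdot)}(\Omega)$.
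\item If the exponents $p_k$ converge to $p$ in measure and $f_k\weakto f$ in $L^1(\Omega)$, then $\int|f|^{p}\le\liminf\int|f_k|^{p_k}$.
\end{enumerate}
\end{lemma}

Assertions (1) and (2) follow from the results on mollification, Korn's inequality and the divergence equation in \cite[Chapters 4 and 14]{DHHR}. Assertion (3) is a case of Ioffe's theorem \cite{Iof}.

\begin{lemma}\label{lem:minty}
Let $U$ be bounded and open. Let $\cS_k,\cS:U\times\R^N\to\R^N$ be strictly monotone Carath\'eodory maps which vanish at $0$, and let $\cS_k(x,\cdot)\to\cS(x,\cdot)$ locally uniformly for a.e.\ $x$. Suppose that $D_k\weakto D$ and $T_k:=\cS_k(\cdot,D_k)\weakto T$ in $L^1(U)$, that $T\cdot D\in L^1(U)$, and that
$$\limsup_k\int_UT_k\cdot D_k\le\int_UT\cdot D .$$
Then $T=\cS(\cdot,D)$ and $T_k\cdot D_k\to T\cdot D$ in $L^1(U)$.
\end{lemma}

\begin{proof}
Let $Z_k:=(T_k-\cS_k(\cdot,D))\cdot(D_k-D)\ge0$. By Egorov's theorem there are sets $K$ with $|U\setminus K|$ arbitrarily small on which $D$ and $\cS(\cdot,D)$ are bounded and $\cS_k(\cdot,D)$ converges uniformly. Since $T_k\cdot D_k\ge0$, we have $\limsup\int_KZ_k\le\int_{U\setminus K}T\cdot D$. Hence $Z_k\to0$ in measure, and a.e.\ along a subsequence.

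If $|D_k(x)-D(x)|\ge\eta>0$, let $\xi_k$ be the vector of length $\eta$ in the direction of $D_k(x)-D(x)$. By monotonicity,
$$Z_k(x)\ge\big(\cS_k(x,D(x)+\xi_k)-\cS_k(x,D(x))\big)\cdot\xi_k .$$
The right-hand side stays away from zero as $k\to\infty$. Thus $D_k\to D$ and $T_k\to\cS(\cdot,D)$ a.e. The lemmas of Fatou and Scheff\'e finish the proof.
\end{proof}

The next lemma contains all that we use about the temperature equation.

\begin{lemma}\label{lem:temp}
There is $\delta_0>0$ with the following property. Let $B$ be a ball of radius $r$, and let $b$ be solenoidal with $r^{1/3}\|b\|_{L^{9/2}(B)}\le\delta_0$. Let $0\le w\in L^2(B)$ and $0\le\nu\in L^1(B)$ satisfy $-\Delta w+\dive(wb)=\nu$ in the sense of distributions. Put $\alpha=1$ if $b=0$, and $\alpha=1/3$ otherwise. Then $w=z+P$, where $0\le P\le I\nu$ and
\begin{equation}\label{eq:z}
\sup_{\frac12B}|z|+r^\alpha[z]_{C^{0,\alpha}(\frac12B)}\le c\fint_Bw+\frac cr\int_B\nu .
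\end{equation}
Moreover,
\begin{equation}\label{eq:harnack}
\frac1r\int_{\frac14B}\nu\le c\,\essinf_{\frac14B}w .
\end{equation}
\end{lemma}

\begin{proof}
By scaling let $B=B_1$. Put $\Gamma(x):=(4\pi|x|)^{-1}$ and $Kf:=-\dive\Gamma*(\one_Bfb)$. We have
$$\frac{|x-y|}{|x-\xi|^2|\xi-y|}\le\frac2{|x-\xi|^2}+\frac2{|\xi-y|^2}\qquad\text{and}\qquad|\cdot|^{-2}\in L^{9/7}_{\rm loc}.$$
Therefore $|f|\le\Gamma*\nu$ implies $|Kf|\le c\delta_0\,\Gamma*\nu$ on $B$. For small $\delta_0$ the function $P:=\sum_{j\ge0}K^j(\Gamma*\nu)$ thus lies between $\frac12\Gamma*\nu$ and $\frac32\Gamma*\nu$. It solves the same equation as $w$. So $z:=w-P\in L^2(B)$ solves $\Delta z=\dive(zb)$. Repeated use of the interior $L^q$ estimates for the Laplacian gives $z\in W^{1,9/2}_{\rm loc}(B)$. Together with the local maximum principle, these estimates yield \eqref{eq:z}.

Define $P_j$ like $P$, with $\min(\nu,j)$ in place of $\nu$. Then $w_j:=z+P_j\le w$ is a supersolution of class $W^{1,2}_{\rm loc}$, and $w_j\to w$ in $L^2(B)$. The local maximum principle and the weak Harnack inequality hold for drifts in $L^{9/2}$, see \cite{Tru}. By the first, the negative parts of $w_j$ tend to zero locally uniformly. The second then gives $\|w\|_{L^2(\frac12B)}\le c\,\essinf_{\frac14B}w$ in the limit. Testing the equation with a cut-off function we obtain \eqref{eq:harnack}.
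\end{proof}

For $O\subset\R^3$ let $\cH(O)$ be the infimum of $\sum_ir_i$ over all coverings of $O$ by balls with radii $r_i$.

\begin{lemma}\label{lem:exp}
Let $\nu_k\ge0$ and $\int\nu_k\to0$. Then there are open sets $O_k$ with $\cH(O_k)\to0$ and
$$\limsup_k\int_{B_3\setminus O_k}\exp(N\,I\nu_k)<\infty\qquad\text{for every }N.$$
\end{lemma}

\begin{proof}
We drop the index and assume $\int\nu\le\eta^2$ with $0<\eta<1$. Let $O$ be the set of all $x$ such that $\int_{B_\ell(x)}\nu>\eta\ell$ for some $\ell>0$. It is open, and $\cH(O)\le5\eta$ by Vitali's covering lemma. For $x\notin O$ and $\ell_0\le1$,
$$I\nu(x)=\int_0^\infty\int_{B_\ell(x)}\nu\,dy\,\frac{d\ell}{\ell^2}\le c\,\ell_0^2M\nu(x)+\eta\log\frac1{\ell_0}+\eta^2 .$$
We take $\ell_0=(1+M\nu(x)/\eta)^{-1/2}$. If $N\eta\le1$, this gives $\exp(N I\nu)\le c\,(1+M\nu/\eta)^{1/2}$ outside $O$. The weak type estimate for $M$ bounds the integral of the right-hand side over $B_3$.
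\end{proof}

Finally, we need an interior estimate for constant exponents $p\in[p^-,p^+]$. Let $v\in W^{1,p}(B_1)^3$ be solenoidal, and let $\int|Dv|^{p-2}Dv:D\phi=0$ for all solenoidal $\phi\in C_0^\infty(B_1)^3$. Then $|Dv|^{(p-2)/2}Dv\in W^{1,2}_{\rm loc}$ and
\begin{equation}\label{eq:DK}
\Big(\int_{B_{1/2}}|Dv|^{3p}\Big)^{1/3}\le c(p^-,p^+)\int_{B_1}|Dv|^p ,
\end{equation}
see Diening, Kaplick\'y \cite{DK}. The same estimate for the gradient of a $p$-harmonic function is classical.

\section{Stokes system}

We consider the stress
\begin{equation}\label{eq:S}
S(x,\theta,D):=\mu(x,\theta)\,(\kappa+|D|^2)^{\frac{p(x,\theta)-2}2}D ,
\end{equation}
where $\kappa\in[0,1]$ is fixed. The functions $\mu$ and $p$ map $\overline\Omega\times[0,\infty)$ into $[\mu^-,\mu^+]\subset(0,\infty)$ and $[p^-,p^+]\subset(1,\infty)$, respectively. We assume that
\begin{equation}\label{eq:A}
|\mu(x,t)-\mu(y,s)|+|p(x,t)-p(y,s)|\le L|x-y|+\psi(s)(t-s)
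\end{equation}
for $0\le s\le t$, where $\psi:[0,\infty)\to[0,\infty)$ is nonincreasing and integrable. This holds for all Lipschitz functions that do not depend on $t$ for large $t$. It also holds if the slope in $t$ is $O(t^{-1}\log^{-2}t)$, which corresponds to the usual log-H\"older decay condition. No monotonicity in $t$ is required. Note that
\begin{equation}\label{eq:coerc}
|D|^{p}+|S|^{p'}\le c\,(1+S:D).
\end{equation}

Let $\chi\in\{0,1\}$. We study the system
\begin{equation}\label{eq:sys}
\begin{aligned}
-\dive S(x,\theta,Dv)+\chi\dive(v\otimes v)+\nabla\pi&=\dive F&&\text{in }\Omega,\\
\dive v&=0&&\text{in }\Omega,\\
-\Delta\theta+\chi\dive(\theta v)&=S(x,\theta,Dv):Dv&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $F$ is a bounded symmetric tensor field. Every bounded force can be written as $\dive F$. Throughout this section we assume \eqref{eq:A} and
\begin{equation}\label{eq:gap}
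\frac1{p^-}-\frac1{p^+}<\frac12,\qquad\qquad p^->\frac95\quad\text{if }\chi=1 .
\end{equation}
Our main results are the following.

\begin{theorem}\label{thm:ex}
For every $F$ and every Lipschitz function $\theta_0\ge0$ on $\overline\Omega$ there is a suitable weak solution of \eqref{eq:sys} with $v=0$ and $\theta=\theta_0$ on $\partial\Omega$.
\end{theorem}

\begin{theorem}\label{thm:reg}
For every suitable weak solution of \eqref{eq:sys}, the functions $v$, $\theta$ and $p(\cdot,\theta(\cdot))$ are locally H\"older continuous in $\Omega$.
\end{theorem}

\begin{corollary}\label{cor:newt}
If $p$ does not depend on the temperature, then Theorem~\ref{thm:reg} holds for every weak solution. If $p\equiv2$ and $\mu$, $F$ are smooth, then every weak solution is smooth in $\Omega$.
\end{corollary}

By a \emph{weak solution} we mean a distributional solution such that $v\in W^{1,p^-}(\Omega)^3$, $\pi\in L^{(p^+)'}(\Omega)$, $0\le\theta\in W^{1,q}(\Omega)$ for all $q<3/2$, and
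$$h:=S(x,\theta,Dv):Dv\in L^1(\Omega).$$
The total stress $\sigma:=S-\pi\,{\rm Id}-\chi\,v\otimes v+F$ is then symmetric, divergence free and of class $L^{(p^+)'}$. The solution is \emph{suitable} if the local energy inequality
\begin{equation}\label{eq:lei}
\int_{B_\rho(x)}\sigma:Dv\le\int_{\partial B_\rho(x)}\sigma n\cdot v
\end{equation}
holds for every $x\in\Omega$ and a.e.\ $\rho<\operatorname{dist}(x,\partial\Omega)$. The right-hand side is defined, because $W^{1,p^-}(\partial B_\rho)\subset L^{p^+}(\partial B_\rho)$ by \eqref{eq:gap}.

\begin{remark}\label{rem:suit}
For a.e.\ $\rho$, equality holds in \eqref{eq:lei} if $v$ is replaced by any Lipschitz field. Suppose that $p(\cdot,\theta(\cdot))$ is locally H\"older continuous. Then we may insert $\zeta_\ell*v$ and pass to the limit by Lemma~\ref{lem:known}\,(1). Note that the pressure does not appear on the left-hand side. Hence such a weak solution satisfies \eqref{eq:lei} with equality. In particular, suitability is also necessary for the conclusion of Theorem~\ref{thm:reg}.
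\end{remark}

We begin with the div--curl lemma. Let $O$ be open and $0<\delta<1/2$. We call a point $x$ \emph{free} if
$$\cH(O\cap B_\ell(x))\le\delta\ell\qquad\text{for all }\ell>0 .$$
We call a radius $\rho$ free if all points of $\partial B_\rho$ are free. Free points do not belong to $O$. Moreover,
\begin{equation}\label{eq:free}
\text{all radii outside a set of measure $c\,\cH(O)/\delta$ are free.}
\end{equation}
To see this, cover $O$ by balls $B_{r_i}(x_i)$. Let $m$ be the sum of the characteristic functions of the intervals $(|x_i|-r_i,|x_i|+r_i)$. By the weak type estimate, all $\rho$ outside a set of measure $c\sum r_i/\delta$ satisfy $\int_{\rho-\ell}^{\rho+\ell}m\le\delta\ell$ for every $\ell$. Take such a $\rho$ and let $|x|=\rho$. Each ball of the covering which meets $B_\ell(x)$ contributes at least $\min(2r_i,\ell)$ to $\int_{\rho-2\ell}^{\rho+2\ell}m\le2\delta\ell<\ell$. So the radii of these balls add up to at most $\delta\ell$.

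The next two lemmas replace Korn's inequality.

\begin{lemma}\label{lem:rigid}
Let $\delta$ be sufficiently small. Let $B$ be a ball of radius $\ell$ with $\cH(O\cap B)\le\delta\ell$, and let $v\in W^{1,1}(B)^3$. Then there is a rigid motion $R_B$ such that
$$|v-R_B|\le c(\delta)\,\ell\fint_B\one_{B\setminus O}|Dv|$$
on $B$, except on a set of measure at most $|B|/100$.
\end{lemma}

\begin{proof}
Let $\ell=1$, and denote the mean value on the right by $m$. For a.e.\ $(x,y)\in B\times B$,
\begin{equation}\label{eq:line}
(v(x)-v(y))\cdot(x-y)=\int_0^1Dv\big(y+t(x-y)\big)(x-y)\cdot(x-y)\,dt .
\end{equation}
The pairs whose segment meets a given ball $B_r(z)$ have measure at most $c\int_Br^2|x-z|^{-2}dx\le cr^2$. So the pairs whose segment meets $O$ have measure at most $c\,\cH(O\cap B)^2$. Furthermore,
\begin{equation}\label{eq:seg}
\int_B\int_B\int_0^1\big|g\big(y+t(x-y)\big)\big|\,dt\,dx\,dy\le c\int_B|g|
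\end{equation}
for every $g$. Call a pair good if $|(v(x)-v(y))\cdot(x-y)|\le m/\delta$. By Chebyshev's inequality the other pairs have measure at most $c\delta$.

Fix four small balls around the vertices of a regular tetrahedron in $B$. If $\delta$ is small, Fubini's theorem provides points $y_0,\dots,y_3$, one in each ball, with two properties. All pairs $(y_i,y_j)$ are good, and all pairs $(x,y_i)$ are good for $x$ outside a set of measure $|B|/100$. Consider the affine map which agrees with $v$ at the $y_i$. Its symmetric gradient is determined by its quadratic form on the six edges, and so it is bounded by $cm/\delta$. Hence there is a rigid motion $R_B$ with $|(v-R_B)(y_i)|\le cm/\delta$. For $x$ as above it follows that $|(v-R_B)(x)\cdot(x-y_i)|\le cm/\delta$ for all $i$. Taking differences we obtain $|(v-R_B)(x)|\le cm/\delta$.
\end{proof}

\begin{lemma}\label{lem:korn}
Let $\delta$ be as in Lemma~\ref{lem:rigid} and $1<q<\infty$. Let $v_k\in W^{1,1}(B_3)^3$, let $O_k$ be open with $\cH(O_k)\to0$, and let $D_k:=\one_{B_3\setminus O_k}Dv_k\weakto D$ in $L^q(B_3)$. Then there are rigid motions $R_k$ and a subsequence such that $w_k:=v_k-R_k$ converges a.e.\ in $B_2$ to some $v\in W^{1,q}(B_2)^3$ with $Dv=D$. Moreover, for $0<\beta<1$ and $g_k:=MD_k$,
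\begin{equation}\label{eq:haj}
|w_k(x)|\le c\,g_k(x),\qquad|w_k(x)-w_k(y)|\le c_\beta|x-y|^\beta\big(g_k(x)+g_k(y)\big)
\end{equation}
at all Lebesgue points $x,y\in B_2$ of $v_k$ that are free for $O_k$.

The same holds for scalar functions, with gradients in place of symmetric gradients and constants in place of rigid motions.
\end{lemma}

\begin{proof}
For large $k$ let $R_k$ be the rigid motion of Lemma~\ref{lem:rigid} for $B_3$. Let $R_{x,j}$ be the one for $B_{2^{-j}}(x)$, $j\ge0$. An affine map which is bounded by $m$ on half of a ball is bounded by $cm$ on the whole ball. Hence $|R_{x,0}-R_k|\le cg_k(x)$ on $B_1(x)$, and $|R_{x,j+1}-R_{x,j}|\le c2^{-j}g_k(x)$ on $B_{2^{-j}}(x)$. For the same reason $R_{x,j}(x)\to v_k(x)$ if $g_k(x)<\infty$. Summing up we get
$$|v_k(x)-R_{x,j}(x)|\le c2^{-j}g_k(x),\qquad|\nabla(R_{x,j}-R_k)|\le c(j+1)g_k(x).$$
This proves the first estimate in \eqref{eq:haj}, and the second one for $|x-y|>1/2$. If $2^{-j-2}<|x-y|\le2^{-j-1}$, we compare $R_{y,j+1}$ with $R_{x,j}$ in the same way and obtain
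$$|w_k(x)-w_k(y)|\le c(j+1)2^{-j}\big(g_k(x)+g_k(y)\big).$$

The $g_k$ are bounded in $L^q$. By \eqref{eq:free} and \eqref{eq:haj}, for large $k$ the $w_k$ agree, outside sets of arbitrarily small measure, with a bounded sequence in $C^{0,\beta}(\overline{B_2})$. So a subsequence converges in measure and a.e.\ to some $v$, and $v\in L^q$ by Fatou's lemma.

The identity \eqref{eq:line} holds for $w_k$, with $D_k$ under the integral, outside a set of pairs whose measure tends to zero. Its left-hand side converges a.e. Its right-hand side converges weakly in $L^1(B_2\times B_2)$ by \eqref{eq:seg}. Thus \eqref{eq:line} holds for $v$, with $D$ under the integral. Mollifying and letting $x\to y$ we find $Dv=D$, and Korn's inequality gives $v\in W^{1,q}$.

For scalar functions we replace \eqref{eq:line} by the fundamental theorem of calculus. Then Lemma~\ref{lem:rigid} holds with $R_B=v(y_0)$, and the rest is unchanged.
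\end{proof}

Now we turn to the pressure. A \emph{swirl} with center $y$ is a field
$$\phi(x)=f(|x-y|)\,(x-y)\times e ,$$
where $e\in\R^3$ and $f$ is Lipschitz with bounded support. Swirls are solenoidal, and $D\phi$ involves only $f'$ and not $f$. Let $N_y:=\{|x-y|:x\in O\}$, and let $\phi^O$ be the swirl with the profile $t\mapsto-\int_{(t,\infty)\setminus N_y}f'$. Then
\begin{equation}\label{eq:swirl}
D\phi^O=\one_{\{|x-y|\notin N_y\}}D\phi,\qquad\text{and in particular }D\phi^O=0\text{ on }O .
\end{equation}
We write $\sigma^\circ$ for the trace free part of $\sigma$, and for $s>1$ we set
$$[T]_{s,\rho}:=\sup_{\ell>0}\Big(\frac1\ell\int_{\{||x|-\rho|<\ell\}}|T|^s\Big)^{1/s}.$$

\begin{lemma}\label{lem:trac}
Let $1<s\le t'<3s/2$, and let $\delta$ be sufficiently small in terms of $s$ and $t$. Let $\sigma\in L^s(B_3)$ be symmetric and divergence free, and put $T:=\one_{B_3\setminus O}\,\sigma^\circ$. Then for a.e.\ free $\rho\in(1,2)$, and all $z$ with $\int_{\partial B_\rho}z\cdot n=0$,
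$$\Big|\int_{\partial B_\rho}\sigma n\cdot z\Big|\le c(s,t)\,[T]_{s,\rho}\,\|z\|_{W^{1-1/t,t}(\partial B_\rho)} .$$
\end{lemma}

\begin{proof}
Let $\Sigma:=\partial B_\rho$. For a.e.\ $\rho$ we have $\sigma\in L^s(\Sigma)$, $[\sigma]_{s,\rho}<\infty$, and
$$\Lambda(\phi):=\int_\Sigma\sigma n\cdot\phi=\int_{B_\rho}\sigma^\circ:D\phi$$
for all solenoidal Lipschitz fields $\phi$. For $j\ge0$ put $\ell_j:=2^{-j}$ and $\zeta^j:=\zeta_{\ell_j}$. The field $\phi_{j,y,e}:=\ell_j\curl(\zeta^j(\cdot-y)e)$ is a swirl supported in $B_{\ell_j}(y)$, and its profile satisfies $|f'|\le c\ell_j^{-5}$. Define $\lambda_j(y)\in\R^3$ by $\lambda_j(y)\cdot e=\Lambda(\phi_{j,y,e})$. Then $\lambda_j(y)=0$ unless $B_{\ell_j}(y)$ meets $\Sigma$, and for continuous $A$
\begin{equation}\label{eq:lam}
\Lambda\big(\curl(\zeta^j*A)\big)=\ell_j^{-1}\int\lambda_j\cdot A .
\end{equation}
Let $\beta:=1+2/s-3/t'\in(0,1)$. By Young's inequality for convolutions, every $g$ satisfies
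\begin{equation}\label{eq:young}
\Big\|\ell_j^{-1}\fint_{B_{\ell_j}(y)}|g|\Big\|_{L^{t'}(\{\operatorname{dist}(y,\Sigma)<\ell_j\})}\le c\,\ell_j^{-\beta}[g]_{s,\rho}.
\end{equation}
With $g=\sigma$ we see that $Q:=\sup_j\ell_j^\beta\|\lambda_j\|_{t'}$ is finite. We claim that $Q\le c[T]_{s,\rho}$.

By Newton's theorem $\zeta^{i+1}-\zeta^i=\Delta U_i$ with $U_i\in C_0^\infty(B_{\ell_i})$. By scaling, $\|U_i\|_1=c\ell_i^2$ and $\|\nabla U_i\|_1=c\ell_i$. For a solenoidal Lipschitz field $\phi$ set $A_i:=-\curl(U_i*\phi)$, so that $\curl A_i=(\zeta^{i+1}-\zeta^i)*\phi$. A telescoping sum and \eqref{eq:lam} give
\begin{equation}\label{eq:repr}
|\Lambda(\phi)|\le|\Lambda(\zeta^j*\zeta^j*\phi)|+2\sum_{i\ge j}\ell_i^{-1}\int(|\lambda_i|+|\lambda_{i+1}|)\,|A_i| .
\end{equation}

Let $|e|=1$ and let $B_{\ell_j}(y)$ meet $\Sigma$. Since $\rho$ is free, $|N_y\cap(0,\ell_j)|\le4\delta\ell_j$. So the swirl $\phi:=\phi_{j,y,e}-\phi_{j,y,e}^O$ is supported in $B_{\ell_j}(y)$ and satisfies
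$$|\phi|\le c\delta\ell_j^{-3},\qquad|\nabla\phi|\le c\ell_j^{-4}.$$
It equals $\curl(Ge)$, where $G$ is radial about $y$, is supported in the same ball, and satisfies $|G|\le c\delta\ell_j^{-2}$. For this $\phi$ and $i\ge j$, the $A_i$ are supported in $B_{2\ell_j}(y)$, and $\ell_i^{-1}|A_i|\le c\ell_j^{-3}\min(\delta,2^{j-i})$. We estimate $\Lambda(\phi^O_{j,y,e})$ by \eqref{eq:swirl}, and $\Lambda(\phi)$ by \eqref{eq:repr} and \eqref{eq:lam}. This yields
$$|\lambda_j(y)|\le c\,\ell_j^{-1}\fint_{B_{\ell_j}(y)}|T|+c\sum_{i\ge j}\min(\delta,2^{j-i})\fint_{B_{2\ell_j}(y)}|\lambda_i| .$$
Taking norms and using \eqref{eq:young} we get
$$Q\le c[T]_{s,\rho}+cQ\sum_{m\ge0}2^{m\beta}\min(\delta,2^{-m})\le c[T]_{s,\rho}+c\,\delta^{1-\beta}Q .$$
For small $\delta$ the claim follows.

Now let $\phi\in C_0^\infty(B_3)^3$ be solenoidal, and use \eqref{eq:repr} with $j=0$. We have $\|A_i\|_t\le c\ell_i^2\|\nabla\phi\|_t$. By the Biot--Savart law, $\zeta^0*\phi=\curl A$ with $\|A\|_\infty\le c\|\nabla\phi\|_t$. Since $\beta<1$, we obtain $|\Lambda(\phi)|\le cQ\|\nabla\phi\|_t$. As $t'<3s/2$, traces of $W^{1,t}$ functions lie in $L^{s'}(\Sigma)$. So the estimate extends to all solenoidal $\phi\in W^{1,t}_0(B_3)^3$. Every $z$ with zero flux is the trace of such a field with $\|\nabla\phi\|_t\le c\|z\|_{W^{1-1/t,t}(\Sigma)}$, see \cite[Section III.3]{Gal}.
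\end{proof}

\begin{theorem}\label{thm:dc}
Let $q,s,p\in(1,\infty)$ with $1/q+1/s<3/2$. Let $v_k\in W^{1,q}(B_3)^3$ be solenoidal, and let $\sigma_k\in L^s(B_3)$ be symmetric and divergence free. Suppose that $\sigma_k:Dv_k\in L^1(B_3)$ and that \eqref{eq:lei} holds on $B_\rho$ for a.e.\ $\rho<3$. Let $O_k$ be open with $\cH(O_k)\to0$, and let
$$D_k:=\one_{B_3\setminus O_k}Dv_k\weakto D\ \text{ in }L^q,\qquad T_k:=\one_{B_3\setminus O_k}\sigma_k^\circ\weakto T\ \text{ in }L^s ,$$
where $D\in L^p$ and $T\in L^{p'}$. Then $D=Dv$ on $B_2$ for a solenoidal $v\in W^{1,p}(B_2)^3$. Moreover, there is $\rho\in(1,2)$ such that $\int T:D\phi=0$ for all solenoidal $\phi\in C_0^\infty(B_\rho)^3$ and, along a subsequence,
$$\limsup_k\int_{B_\rho}\sigma_k:Dv_k\le\int_{B_\rho}T:D .$$
\end{theorem}

\begin{proof}
Choose $t'\in[s,3s/2)$ so close to $3s/2$ that $t<3q/2$. Fix $\delta$ as required in the previous lemmas. We pass to a subsequence with $\sum\cH(O_k)<\infty$ and take $w_k$, $g_k$ and $v$ from Lemma~\ref{lem:korn}. Since $D$ is trace free, $v$ is solenoidal. By Korn's inequality $v\in W^{1,p}(B_2)^3$.

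By \eqref{eq:free}, a.e.\ $\rho$ is free for all large $k$. By the weak type estimate there is $c$ such that, for each $k$,
$$\|g_k\|_{L^q(\partial B_\rho)}+[T_k]_{s,\rho}\le c$$
on a set of $\rho\in(1,2)$ of measure at least $1/2$. Hence the radii for which this holds for infinitely many $k$ form a set of positive measure. We fix such a $\rho$, outside countably many null sets, and pass to the corresponding subsequence. In particular we may assume that $w_k\to v$ a.e.\ on $\Sigma:=\partial B_\rho$, and that a sequence of mollifications of $v$ converges to $v$ in $W^{1,q}(\Sigma)$.

By \eqref{eq:haj}, the $w_k$ are bounded in $W^{\beta,q}(\Sigma)$ for every $\beta<1$. For $\beta$ close to $1$ this space embeds compactly into $X:=W^{1-1/t,t}(\Sigma)$, because $t<3q/2$. So $w_k\to v$ in $X$. By Lemma~\ref{lem:trac}, the functionals $\Lambda_k(z):=\int_\Sigma\sigma_kn\cdot z$ are uniformly bounded on the fields in $X$ with zero flux.

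Let $\phi$ be a swirl. Then $\phi^{O_k}\to\phi$ in $W^{1,m}$ for every $m<\infty$, and $\Lambda_k(\phi^{O_k})=\int_{B_\rho}T_k:D\phi^{O_k}$ by \eqref{eq:swirl}. Therefore
\begin{equation}\label{eq:Lconv}
\Lambda_k(\phi)\to\int_{B_\rho}T:D\phi .
\end{equation}
A smooth solenoidal field near $\overline{B_\rho}$ equals $\curl A$ there for some $A\in C_0^\infty(\R^3)^3$. The Riemann sums of $\curl(\zeta_\ell*A)$ are sums of swirls, and they approximate it in $C^1(\overline{B_\rho})$. So \eqref{eq:Lconv} holds for all such fields. For fields supported in $B_\rho$ this is the equation for $T$. Applying \eqref{eq:Lconv} to the mollifications of $v$ we obtain $\Lambda_k(w_k)\to\int_{B_\rho}T:Dv$. Finally $\Lambda_k(w_k)=\Lambda_k(v_k)$, since $\sigma_k$ is symmetric. So \eqref{eq:lei} finishes the proof.
\end{proof}

Next we prove that the energy decays if the exponent is controlled by a small potential. Let $\bar p:=\min(p^-,2)$.

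\begin{lemma}\label{lem:decay}
Let $0<\gamma<1$. For every sufficiently small $\tau>0$ there is $\eps_0>0$ with the following property. Let $B$ be a ball of radius $r$. Let $\mu$ and $p$ be measurable functions on $B$, and $\mu_0$ and $p_0$ constants, with values in $[\mu^-,\mu^+]$ and $[p^-,p^+]$, respectively. Let $v\in W^{1,p^-}(B)^3$ be solenoidal, and put
$$S:=\mu(\kappa+|Dv|^2)^{\frac{p-2}2}Dv,\qquad h:=S:Dv .$$
Let $\sigma=S-\pi\,{\rm Id}+G\in L^{(p^+)'}(B)$ be symmetric and divergence free, and let \eqref{eq:lei} hold on a.e.\ ball concentric with $B$. Suppose that, for some $E\ge1/\eps_0$ and some $\nu\ge0$,
\begin{gather}
\fint_Bh\le E,\qquad\fint_B|G|^{\bar p'}\le\eps_0E,\label{eq:H1}\\
\int\nu\le\eps_0r,\qquad\big(|\mu-\mu_0|+|p-p_0|\big)\log E\le\eps_0+I\nu\quad\text{a.e. on }\tfrac14B .\label{eq:H2}
\end{gather}
Then $\fint_{\tau B}h\le\tau^{\gamma-2}E$.
\end{lemma}

\begin{proof}
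The statement is invariant under dilations which preserve the values of $Dv$, so let $B=B_{12}$. Suppose that there are counterexamples with $\eps_0=1/k$. We index their data by $k$ and assume that $\mu_{0,k}\to\mu_*$ and $p_{0,k}\to p_*$. Let $A_k:=E_k^{1/p_{0,k}}$. We divide $v$ by $A_k$, the stresses $S,G,\sigma$ by $E_k/A_k$, and $h$ by $E_k$. The results are denoted by $v_k,S_k,G_k,\sigma_k,h_k$.

Then $\fint_Bh_k\le1$. Since $E_k/A_k\ge E_k^{1/\bar p'}$, we have $G_k\to0$ in $L^{\bar p'}(B)$. Before the normalization, \eqref{eq:coerc} gives $\fint_B|Dv|^{\bar p}\le cE$. So by \eqref{eq:H1} and H\"older's inequality
\begin{equation}\label{eq:G}
\int_B|G_k||Dv_k|\to0 .
\end{equation}
Let $\Theta_k:=1/k+I\nu_k$. This tends to zero in $L^1(B_3)$, and we may assume that it does so a.e. By \eqref{eq:H2}, $\mu_k\to\mu_*$ and $p_k\to p_*$ a.e.\ in $B_3$. From \eqref{eq:coerc} and \eqref{eq:H2} we get, on $B_3$,
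\begin{equation}\label{eq:pt}
|Dv_k|\le c\exp(\Theta_k)(1+h_k)^{1/p_k},\qquad|S_k|\le c\exp(\Theta_k)(1+h_k)^{1/p_k'} .
\end{equation}
Let $O_k$ be the sets from Lemma~\ref{lem:exp}. Then $D_k:=\one_{B_3\setminus O_k}Dv_k$ is bounded in $L^q$ for each $q<p^-$, and $\one_{B_3\setminus O_k}S_k$ is bounded in $L^s$ for each $s<(p^+)'$. Let $D$ and $T$ be their weak limits along a subsequence. The limits do not change if we multiply by $\exp(-\Theta_k)$. So \eqref{eq:pt} and Lemma~\ref{lem:known}\,(3) show that $D\in L^{p_*}$ and $T\in L^{p_*'}$.

By \eqref{eq:gap} we can choose $q,s>1$ with $1/q+1/s<3/2$ and apply Theorem~\ref{thm:dc}. Together with \eqref{eq:G} it gives $D=Dv$, the equation for $T$, and
\begin{equation}\label{eq:limsup}
\limsup_k\int_{B_\rho}h_k\le\int_{B_\rho}T:D
\end{equation}
for some $\rho\in(1,2)$. We have $\one_{B_3\setminus O_k}S_k=\cS_k(\cdot,D_k)$ with
$$\cS_k(x,\xi)=\mu_kA_k^{p_k-p_{0,k}}\big(\kappa A_k^{-2}+|\xi|^2\big)^{\frac{p_k-2}2}\xi .$$
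By \eqref{eq:H2}, for a.e.\ $x$ this converges to $\mu_*|\xi|^{p_*-2}\xi$ locally uniformly in $\xi$. Lemma~\ref{lem:minty} shows that $T=\mu_*|Dv|^{p_*-2}Dv$ and that $\one_{B_3\setminus O_k}h_k\to\mu_*|Dv|^{p_*}$ in $L^1(B_\rho)$. By \eqref{eq:limsup} no energy is left on $O_k$, so that $h_k\to\mu_*|Dv|^{p_*}$ in $L^1(B_\rho)$. Now \eqref{eq:DK} applies to $v$, and for $\tau\le1/24$ we obtain
$$\tau^{\gamma-2}\le\lim_k\fint_{B_{12\tau}}h_k\le\mu_*\Big(\fint_{B_{12\tau}}|Dv|^{3p_*}\Big)^{1/3}\le c(p^-,p^+)\,\tau^{-1}.$$
This is false for small $\tau$.
\end{proof}

We can now prove the interior estimate. For the existence proof we allow the heat source to be mollified. Let $h_\eps:=\zeta_\eps*h$ for $\eps>0$, and $h_0:=h$.

\begin{theorem}\label{thm:apriori}
Let $0\le\eps\le1$. Let $(v,\pi,\theta)$ be a suitable weak solution of \eqref{eq:sys} with the right-hand side $h$ of the last equation replaced by $h_\eps$. Suppose that
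$$\|v\|_{W^{1,p^-}}+\|\theta\|_1+\|h\|_1+\|F\|_\infty\le K .$$
Then $\|v\|_{C^{0,\beta}(\Omega_0)}+\|\theta\|_{C^{0,\beta}(\Omega_0)}\le c$ for every open $\Omega_0\subset\subset\Omega$. Here $\beta>0$ depends only on $p^-$ and $\chi$, and $c$ depends only on $K$, $\Omega_0$, $\Omega$ and the data in \eqref{eq:S} and \eqref{eq:A}.
\end{theorem}

\begin{proof}
Let $\alpha=1$ if $\chi=0$, and $\alpha=1/3$ if $\chi=1$. By \eqref{eq:gap} we can fix $\gamma$ with $2-\bar p<\gamma<\alpha$. We choose $\tau\le1/8$ with $\tau^\gamma\le1/2$, so small that Lemma~\ref{lem:decay} and \eqref{eq:om} below hold. We choose $r_0\le1$, depending only on $K$, $\Omega_0$ and $\Omega$, such that $2r_0<\operatorname{dist}(\Omega_0,\partial\Omega)$ and, if $\chi=1$, $r_0^{1/3}\|v\|_{9/2}\le\delta_0$. Fix $x_0\in\Omega_0$. For $k\ge0$ let $r_k:=\tau^kr_0$, $B^k:=B_{r_k}(x_0)$, and
$$m_k:=\essinf_{B^k}\theta,\quad\omega_k:=\fint_{B^k}(\theta-m_k),\quad a_k:=r_k^2\fint_{B^k}h,\quad n_k:=\frac1{r_k}\int_{\frac12B^k}h_\eps .$$
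We define a majorant of $a_k$ by
$$b_0:=1+a_0,\qquad b_{k+1}:=\max(\tau^\gamma b_k,a_{k+1}),$$
and we put $E_k:=b_k/r_k^2$. Then $r_k^{\gamma-2}\le E_k\le cr_k^{-3}$ and $E_{k+1}\ge\tau^{\gamma-2}E_k$. In particular $\log E_k\le ck$ for $k\ge1$.

\emph{Step 1: the lower order terms.} By \eqref{eq:coerc} and Korn's inequality there are matrices $W_k$ with $\fint_{B^k}|\nabla v-W_k|^{\bar p}\le cE_k$. Thus $|W_0|\le c$ and $|W_{k+1}-W_k|\le cE_{k+1}^{1/\bar p}$. Since $E_k$ grows geometrically,
\begin{equation}\label{eq:grad}
\fint_{B^k}|\nabla v|^{\bar p}\le cE_k .
\end{equation}
Let $\bar v$ be the mean value of $v$ on $B^k$. Adding the constant $\chi\,\bar v\otimes\bar v$ to $\sigma$ does not affect \eqref{eq:lei}. So we may use Lemma~\ref{lem:decay} with $G=F-\chi(v\otimes v-\bar v\otimes\bar v)$.

If $\chi=1$, then $2\bar p'<3\bar p/(3-\bar p)$. By Sobolev's inequality and \eqref{eq:grad}, the $L^{2\bar p'}$ means of $|v|+|\bar v|$ and of $|v-\bar v|$ on $B^k$ are then at most $cr_k^{1-3/\bar p}$ and $cr_kE_k^{1/\bar p}$, respectively. Using $E_k\le cr_k^{-3}$ and $\bar p\le2$ we find
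$$\Big(\frac1{E_k}\fint_{B^k}|G|^{\bar p'}\Big)^{1/\bar p'}\le cE_k^{-1/\bar p'}+c\,\chi\,r_k^{5-9/\bar p}.$$
By \eqref{eq:gap} this tends to zero. So \eqref{eq:H1} holds on $B^k$, with $E=E_k$, for all $k\ge k_0$. Here and below $k_0\ge1$, $k_1$ and $\eps_1$ depend on the same quantities as $c$.

\emph{Step 2: a Dini estimate.} We apply Lemma~\ref{lem:temp} to $\theta-m_k$ on $\frac12B^k$. This gives
\begin{equation}\label{eq:theta}
0\le\theta-m_k\le c(\omega_k+n_k)+I(\one_{\frac12B^k}h_\eps)\quad\text{on }\tfrac14B^k .
\end{equation}
Since $P\ge0$, the number $\omega_{k+1}$ is at most the oscillation of $z$ on $B^{k+1}$ plus the mean value of $P$ there. So $\omega_{k+1}\le c\tau^\alpha\omega_k+c\tau^{-1}n_k$ with an absolute constant. For small $\tau$ we obtain
\begin{equation}\label{eq:om}
\omega_{k+1}\le\tfrac12\tau^\gamma\omega_k+c\,n_k\qquad\text{for all }k.
\end{equation}

Until the end of Step 3 we only consider indices with $r_k\ge2\eps$. For these, $n_k\le ca_k$ and $\int_{B^k}h\le\int_{2B^k}h_\eps$. The first inequality and \eqref{eq:om} give, by induction,
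\begin{equation}\label{eq:omb}
\omega_k+n_k\le c\,b_k .
\end{equation}
The second one and \eqref{eq:harnack}, applied to $\theta-m_{k-1}$ on $8B^k\subset B^{k-1}$, give $a_k\le c(m_k-m_{k-1})$. Since $m_k$ is nondecreasing and $\psi$ is nonincreasing, it follows that
$$\psi(m_k)b_k\le\tau^\gamma\psi(m_{k-1})b_{k-1}+c\int_{m_{k-1}}^{m_k}\psi .$$
We sum over $k$ and use that $\psi$ is integrable. This gives
\begin{equation}\label{eq:dini}
\sum_k\psi(m_k)\,b_k\le c .
\end{equation}

\emph{Step 3: good scales.} We call $k\ge k_0$ good if $k\,\psi(m_k)b_k\le\eps_1$. Put $\mu_0:=\mu(x_0,m_k)$ and $p_0:=p(x_0,m_k)$. By \eqref{eq:A}, \eqref{eq:theta} and \eqref{eq:omb} we have on $\frac14B^k$
$$\big(|\mu(x,\theta)-\mu_0|+|p(x,\theta)-p_0|\big)\log E_k\le ckr_k+ck\psi(m_k)b_k+I\nu ,$$
where $\nu:=ck\psi(m_k)\one_{\frac12B^k}h_\eps$ satisfies $\int\nu\le ck\psi(m_k)b_kr_k$. We take $\eps_1$ small and enlarge $k_0$. Then \eqref{eq:H2} holds whenever $k$ is good. For such $k$, Lemma~\ref{lem:decay} gives $a_{k+1}\le\tau^\gamma b_k$, that is, $b_{k+1}=\tau^\gamma b_k$. Since $\tau^\gamma\le1/2$, the index $k+1$ is good as well.

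The harmonic series diverges. So we can choose $k_1$ such that $\eps_1\sum_{k=k_0}^{k_1}1/k$ exceeds the constant in \eqref{eq:dini}. If $r_{k_1}\ge2\eps$, then some $k\le k_1$ is good, and hence $b_{k+1}=\tau^\gamma b_k$ from $k_1$ on. For $k\le k_1$ we have $b_k\le c/r_{k_1}$ in any case. Thus $a_k\le b_k\le cr_k^\gamma$ whenever $r_k\ge2\eps$.

\emph{Step 4: conclusion.} We have shown that $\int_{B_r(x_0)}h\le cr^{1+\gamma}$ for $r\ge2\eps$. If $\eps>0$, this also gives $h_\eps\le c\eps^{\gamma-2}$ on $B_{2\eps}(x_0)$. Hence $n_k\le cr_k^\gamma$ for all $k$, and $\omega_k\le cr_k^\gamma$ by \eqref{eq:om}. As $x_0$ and $\Omega_0$ are arbitrary, Campanato's theorem bounds $\theta$ in $C^{0,\gamma}_{\rm loc}(\Omega)$.

Consequently \eqref{eq:H2} holds with $\nu=0$ for all large $k$, regardless of $\eps$. Lemma~\ref{lem:decay} now gives $b_k\le cr_k^\gamma$ for all $k$. By \eqref{eq:grad} and Morrey's theorem, $v$ is bounded in $C^{0,\beta}_{\rm loc}(\Omega)$ for $0<\beta\le1-(2-\gamma)/\bar p$.
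\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg} and Corollary~\ref{cor:newt}]
The theorem is the case $\eps=0$ of Theorem~\ref{thm:apriori}. The first part of the corollary follows from Remark~\ref{rem:suit}. If $p\equiv2$, then $v$ solves a linear Stokes system whose viscosity and whose right-hand side in divergence form are locally H\"older continuous. By the Schauder estimates in \cite{GM}, $\nabla v$ is locally H\"older continuous. Hence so is $\nabla^2\theta$, and iteration gives smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We first solve the problem with the heat source $h_\eps$, where $\eps>0$. For negative temperatures we put $S(x,\theta,\cdot):=S(x,0,\cdot)$. Let $Y:=L^{9/2}(\Omega)^3\times C^{0,\beta}(\overline\Omega)$, where the first factor is omitted if $\chi=0$. Let $t\in[0,1]$ and $(\bar v,\bar\theta)\in Y$. By minimizing a strictly convex functional we find a unique $v\in V^{p(\cdot,\bar\theta)}$ such that
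$$\int S(x,\bar\theta,Dv):D\phi=t\int(\chi\,\bar v\otimes\bar v-F):D\phi\qquad\text{for all }\phi\in V^{p(\cdot,\bar\theta)} .$$
Put $h:=S(x,\bar\theta,Dv):Dv$. Let $\theta\in t\theta_0+W^{1,2}_0(\Omega)$ be the solution of $-\Delta\theta+\chi\,v\cdot\nabla\theta=h_\eps$. Then $\theta\ge0$. The drift lies in $L^{9/2}$ and is therefore small on small scales. So the De Giorgi--Moser estimates \cite{Tru} bound $\theta$ in $C^{0,\beta_0}(\overline\Omega)$, with $\beta_0$ depending only on $\Omega$. We take $\beta<\beta_0$. Then $\Phi_t(\bar v,\bar\theta):=(v,\theta)$ maps bounded sets to precompact sets of $Y$, and $\Phi_0=0$.

To see that $\Phi$ is continuous, take a convergent sequence of arguments. Along a subsequence $v_j\weakto v$ in $W_0^{1,p^-}$, and the stresses satisfy $S_j\weakto T$ in $L^{(p^+)'}$. By Lemma~\ref{lem:known}\,(3), $v\in V^{p(\cdot,\bar\theta)}$ and $T\in L^{p'(\cdot,\bar\theta)}$. By Lemma~\ref{lem:known}\,(2) the limit equation may be tested with $v$. Hence $\int S_j:Dv_j\to\int T:Dv$. Lemma~\ref{lem:minty} identifies $T$ and shows that the $h_j$ converge in $L^1$. Continuity now follows from the uniqueness of $v$ and $\theta$.

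At a fixed point of $\Phi_t$ we test with $v$. The convective term vanishes, and \eqref{eq:coerc} bounds $\|h\|_1$ and $\|v\|_{W^{1,p^-}}$ independently of $t$ and $\eps$. So the fixed points are bounded in $Y$. The Leray--Schauder theorem provides a fixed point $(v_\eps,\theta_\eps)$ of $\Phi_1$.

The corresponding pressures with mean value zero are bounded in $L^{(p^+)'}(\Omega)$. We test the temperature equation with the truncation of $\theta_\eps-\theta_0$ at height $j$. Since $v_\eps$ is solenoidal, this gives
$$\int_{\{|\theta_\eps-\theta_0|<j\}}|\nabla(\theta_\eps-\theta_0)|^2\le c(1+j).$$
As in \cite{BG}, it follows that $\theta_\eps$ is bounded in $W^{1,q}(\Omega)$ for all $q<3/2$. By Remark~\ref{rem:suit}, Theorem~\ref{thm:apriori} applies.

Along a sequence $\eps\to0$ we therefore have $v_\eps\to v$ and $\theta_\eps\to\theta$ locally uniformly and weakly in the spaces just named. The limits are locally H\"older continuous and take the boundary values. Let $T$ and $\sigma$ be the weak limits of the stresses $S_\eps$ and $\sigma_\eps$. By Lemma~\ref{lem:known}\,(3), $Dv\in L^{p(\cdot,\theta)}$ and $T\in L^{p'(\cdot,\theta)}$. For $0\le\eta\in C_0^\infty(\Omega)$ we have
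$$\int\eta\,\sigma_\eps:Dv_\eps=-\int\sigma_\eps\nabla\eta\cdot v_\eps\longrightarrow-\int\sigma\nabla\eta\cdot v=\int\eta\,\sigma:Dv ,$$
where both identities follow by mollification as in Remark~\ref{rem:suit}. The terms containing $F$ and $v_\eps\otimes v_\eps$ converge, so $\int\eta\,S_\eps:Dv_\eps\to\int\eta\,T:Dv$. We apply Lemma~\ref{lem:minty} to $\eta S$ on $\{\eta>0\}$. It gives $T=S(x,\theta,Dv)$ and $S_\eps:Dv_\eps\to T:Dv$ in $L^1_{\rm loc}(\Omega)$. Thus the limit is a weak solution of \eqref{eq:sys}. It is suitable by Remark~\ref{rem:suit}.
\end{proof}

\section{Thermistor problem}

We now let $S$ in \eqref{eq:S} act on vectors and consider
\begin{equation}\label{eq:th}
\begin{aligned}
-\dive S(x,\theta,\nabla u)&=\dive F&&\text{in }\Omega,\\
-\Delta\theta&=S(x,\theta,\nabla u)\cdot\nabla u&&\text{in }\Omega,
\end{aligned}
\end{equation}
with $F\in L^\infty(\Omega)^3$. Weak and suitable weak solutions are defined as before, with $\sigma:=S+F$ and with $\nabla u$ in place of $Dv$. In addition we require $u\in L^\infty(\Omega)$. This makes \eqref{eq:gap} unnecessary, both in \eqref{eq:lei} and in Remark~\ref{rem:suit}.

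\begin{theorem}\label{thm:th}
Let $1<p^-\le p^+<\infty$ be arbitrary and assume \eqref{eq:A}. For all $F\in L^\infty(\Omega)^3$ and all Lipschitz functions $u_0$ and $\theta_0\ge0$ on $\overline\Omega$ there is a suitable weak solution of \eqref{eq:th} with $u=u_0$ and $\theta=\theta_0$ on $\partial\Omega$. Every suitable weak solution is locally H\"older continuous. If $\dive F$ is bounded, then $\nabla u$ and $\nabla^2\theta$ are locally H\"older continuous as well.
\end{theorem}

Apart from \eqref{eq:lei}, the first condition in \eqref{eq:gap} was used only to apply Theorem~\ref{thm:dc} in the proof of Lemma~\ref{lem:decay}. So we need a new version of that lemma.

\begin{lemma}\label{lem:decay2}
Lemma~\ref{lem:decay} holds for scalar functions $u$ and $\sigma=S+G$, without \eqref{eq:gap}, provided that $|u|\le rE^2$ on $B$.
\end{lemma}

\begin{proof}
We argue by contradiction and normalize as in the proof of Lemma~\ref{lem:decay}. The fields $D_k:=\one_{B_3\setminus O_k}\nabla u_k$ and $T_k:=\one_{B_3\setminus O_k}\sigma_k$ converge weakly in $L^{q_0}$, for some $q_0>1$, to $D\in L^{p_*}$ and $T\in L^{p_*'}$. By Lemma~\ref{lem:korn} there are constants $R_k$, which are values of $u_k$, such that $w_k:=u_k-R_k\to u$ a.e.\ in $B_2$ and $\nabla u=D$. We have $|w_k|\le cE_k^2$. It suffices to prove \eqref{eq:limsup} and $\dive T=0$ in $B_\rho$ for some $\rho\in(1,2)$. The rest of the earlier proof then applies without change.

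Choose $1<q<p_*$ and $1<s<p_*'$ with $1/q+1/s<3/2$. Then choose $m>s'$ with $1/q-1/m<1/2$. Let
$$H_k:=\{x\in B_3\setminus O_k:\ |p_k(x)-p_{0,k}|>\eta\}.$$
If $\eta>0$ is small, then by \eqref{eq:pt} and Lemma~\ref{lem:exp} the fields $D_k$ and $T_k$ are bounded in $L^q(B_3\setminus H_k)$ and $L^s(B_3\setminus H_k)$, respectively, for large $k$. On $H_k$ we have $\exp(\Theta_k)\ge E_k^\eta$. So by Lemma~\ref{lem:exp}, $|H_k|$ decays faster than any power of $1/E_k$. By H\"older's inequality so does $\int_{H_k}(|D_k|+|T_k|)$.

As in the proof of Theorem~\ref{thm:dc} we find a subsequence and a sphere $\Sigma=\partial B_\rho$ with the following properties. It does not meet any $O_k$, we have $w_k\to u$ a.e.\ on $\Sigma$, a sequence of mollifications of $u$ converges in $W^{1,q}(\Sigma)$, and
$$\int_{\Sigma\setminus H_k}\big(|D_k|^q+|T_k|^s\big)+E_k^{2m+1}\int_{\Sigma\cap H_k}\big(|D_k|+|T_k|\big)\le c .$$
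Let $Jg(x):=\int_\Sigma|x-y|^{-1}|g(y)|\,dy$. Poincar\'e's inequality on $\Sigma$ and the bound for $w_k$ give
$$\Big|w_k-\fint_\Sigma w_k\Big|\le cJ(\one_{\Sigma\setminus H_k}D_k)+c\min\big(J(\one_{H_k}D_k),E_k^2\big).$$
The operator $J$ maps $L^q(\Sigma)$ to $L^m(\Sigma)$ and $L^1(\Sigma)$ to itself. Hence both terms are bounded in $L^m(\Sigma)$. Together with the convergence a.e., this shows that $w_k\to u$ in $L^{s'}(\Sigma)$. Splitting $\Sigma$ into $\Sigma\cap H_k$ and $\Sigma\setminus H_k$, we obtain for $\phi\in C^\infty(\R^3)$
\begin{equation}\label{eq:sc}
\limsup_k\Big|\int_\Sigma T_k\cdot n\,(w_k-\phi)\Big|\le c\|u-\phi\|_{L^{s'}(\Sigma)} .
\end{equation}

Let $N_{k,i}$ be the projection of $O_k$ to the $i$th axis. Define $\Psi_k:\R^3\to\R^3$ by $(\Psi_k(x))_i:=\int_0^{x_i}\one_{\R\setminus N_{k,i}}$. The functions $\phi\circ\Psi_k$ converge to $\phi$ uniformly on $B_3$. Their gradients are bounded, converge to $\nabla\phi$ in measure, and vanish on $O_k$. We use them to test $\dive\sigma_k=0$ on $B_\rho$ and get
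$$\int_\Sigma T_k\cdot n\,\phi\to\int_{B_\rho}T\cdot\nabla\phi .$$
In particular $\dive T=0$ in $B_\rho$. Letting $\phi$ run through the mollifications of $u$, and using \eqref{eq:sc}, we find $\int_\Sigma\sigma_k\cdot n\,u_k\to\int_{B_\rho}T\cdot D$. With \eqref{eq:lei} and \eqref{eq:G} this gives \eqref{eq:limsup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:th}]
Let $\|u\|_\infty\le K$. In the proof of Theorem~\ref{thm:apriori} we have $r_kE_k^2\ge1/r_k\ge K$ for large $k$. So that proof applies with $\chi=0$ and with Lemma~\ref{lem:decay2} in place of Lemma~\ref{lem:decay}. This gives the local H\"older estimates, uniformly in $\eps$.

Existence follows as in the proof of Theorem~\ref{thm:ex}, with the boundary values $tu_0$. The energy bound and the continuity of $\Phi$ come from testing with $u-tu_0$. It remains to bound $u$. For $j\ge\|u_0\|_\infty$ we test with $(|u|-j)_+\operatorname{sign}u$. By \eqref{eq:coerc} this gives $\int_{\{|u|>j\}}|\nabla u|^{p^-}\le c\,|\{|u|>j\}|$. Stampacchia's iteration then bounds $\|u\|_\infty$ independently of $t$ and $\eps$.

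Finally, let $\dive F$ be bounded. Then $u$ is a bounded solution of an equation of $p(x)$-Laplace type with bounded right-hand side, whose exponent and coefficient are locally H\"older continuous. Such solutions have a locally H\"older continuous gradient by Fan \cite{Fan}. The Schauder estimates give the assertion on $\theta$.
\end{proof}

\begin{remark}\label{rem:bdry}
The temperature need not be continuous up to the boundary, even for a constant exponent, a flat boundary and zero boundary values there. Let $p>2$, $\kappa=0$, $F=0$ and $\lambda:=1-2/p$. On the upper unit hemisphere put $A:=\exp(Nx_3)$. The first Dirichlet eigenvalue of $-A^{-1}\dive(A\nabla\,\cdot)$ on the hemisphere is continuous in $N$. It equals $2$ for $N=0$, and it tends to $0$ as $N\to\infty$, as the test function $\min(2x_3,1)$ shows. We choose $N$ such that it equals $2\lambda/p$.

Let $f=f(x_3)$ be the positive eigenfunction, and put $m:=\lambda^2f^2+|\nabla f|^2$. By Hopf's lemma $m$ is positive up to the equator. Let $g=g(x_3)$ solve $-\Delta g=Am$ on the hemisphere, with $g(0)=0$. Then
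$$g'(z)=\frac1{1-z^2}\int_z^1Am>0\qquad\text{on }[0,1].$$
So we can write $Am^{(2-p)/2}=\mu(g)$ with a positive Lipschitz function $\mu$ which is constant for large arguments. A computation in polar coordinates shows that
$$u(x)=|x|^\lambda f(x_3/|x|),\qquad\theta(x)=g(x_3/|x|)$$
is a suitable weak solution of \eqref{eq:th} in the upper half of $B_1$. Its boundary values are Lipschitz continuous and vanish on the flat part, but $\theta$ is discontinuous at the origin.
\end{remark}

\end{document}
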